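\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{define}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bb}{\mathfrak{b}}

\title{Derivation of flocking models with local alignment from nearest-neighbour particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the kinetic flocking equation with strong local alignment, and its stochastic version, from a system of $N$ agents which align with their $k_N$ nearest neighbours. Any $1\le k_N=o(N)$ is allowed, including $k_N=1$, and neither noise nor cut-offs are needed. The convergence holds along subsequences, on arbitrary time intervals, for all data with finite entropy and second moment. For the Motsch-Tadmor system with range $r_N\to0$ we obtain the same equation exactly when $Nr_N^d\to\infty$, and an explicit density-dependent alignment rate when $Nr_N^d$ has a finite limit. For data with Gaussian bounds in velocity we deduce propagation of chaos, globally in time in the presence of individual noise. The proof shows that the particles are locally Poisson distributed, and uses an averaging lemma for empirical measures which is valid down to the interparticle distance.
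\end{abstract}

\tableofcontents

\section{Introduction, main results}

\subsection{Collective motion with few neighbours}

Many models of flocking describe $N$ agents $Z^i=(X^i,V^i)\in\R^d\times\R^d$, $d\ge1$, which relax their velocities towards those of their neighbours:
\begin{equation}\label{ode}
\frac{d}{dt}X^i_t=V^i_t,\qquad \frac{d}{dt}V^i_t=\sum_{j}a_{ij}(X_t)(V^j_t-V^i_t).
\end{equation}
We set $a_{ii}=0$ and consider two classical rules for $j\ne i$. The \emph{metric} rule is the normalization of the Cucker-Smale model \cite{CS} due to Motsch and Tadmor \cite{MT}:
\begin{equation}\label{M}
a_{ij}(x)=\frac{\phi\big((x_i-x_j)/r_N\big)}{\sum_{l=1}^N\phi\big((x_i-x_l)/r_N\big)} .
\end{equation}
The \emph{topological} rule is
\begin{equation}\label{T}
a_{ij}(x)=\frac1{k_N}\,\mathbf 1\{x_j\text{ is one of the $k_N$ nearest neighbours of }x_i\},
\end{equation}
where row $i$ is set to zero if these neighbours are not uniquely determined. It is supported by field studies, according to which a starling interacts with six or seven birds on average \cite{Bal}.

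When the interaction range is small compared with the flock, the usual kinetic model is the equation with strong local alignment
\begin{equation}\label{SLA}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((u-v)f\big)=0,\qquad \rho=\int f\,dv,\quad \rho u=\int vf\,dv .
\end{equation}
Karper, Mellet and Trivisa introduced this equation, constructed weak solutions \cite{KMT1}, and obtained it as a singular limit of the \emph{kinetic} Motsch-Tadmor equation \cite{KMT2}. Debussche and Rosello \cite{DR} extended both results to equations driven by a common noise. They left open the link with the unregularized particle dynamics. As they point out, the ratio in \eqref{M} is singular, and the local velocity $u$ has no useful meaning for an empirical measure. Our purpose is to derive \eqref{SLA}, and the stochastic equation of \cite{DR}, directly from the particles.

The closest result for the metric rule is due to Wang, Zhuang and Huang \cite{WZH}. For a model which also contains a Newtonian force, they take $r_N=N^{-\theta}$ with $\theta<1/(9d+2)$, and truncate the velocities and the denominator. They then compare the particles with a regularized kinetic equation, whose solutions are assumed to satisfy uniform bounds. For bounded interactions and with individual noise, Bossy, Jabir and Talay \cite{BJT} let first $N\to\infty$ and then $r\to0$. The natural condition for a local limit is $Nr_N^d\to\infty$. Bouin and Frouvelle \cite{BF} state this expectation for a Vicsek-type model, and note that the methods of moderate interaction, which go back to \cite{Oel}, need a well-posed limit equation. The scale $Nr_N^d=1$ is treated formally in \cite{CHLW}, for weights without normalization.

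For topological interactions, the kinetic limits in \cite{Has,DP,BPR} concern weights which depend on the rank divided by $N$, so that each agent sees a positive fraction of the flock. A fixed number of neighbours is considered by Blanchet and Degond \cite{BD}, for a jump process in another scaling, with propagation of chaos as an assumption.

With boundedly many neighbours, \eqref{ode} is not a mean-field system. The force on an agent has fluctuations of order one, and its average depends on the microscopic correlations between particles. We determine these correlations for all times. To our knowledge, this gives the first rigorous kinetic limit for \eqref{ode} with a fixed number of neighbours, and the first derivation of \eqref{SLA} in the whole range $Nr_N^d\to\infty$.

\subsection{Assumptions and main results}

We include the long-range alignment and the common noise of \cite{DR}, as well as an individual noise of intensity $\sigma\ge0$. All three may vanish. For a probability measure $\mu$ on $\R^{2d}$, let
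\begin{align*}
L^{CS}[\mu](x,v)&=\int\psi(x-y)(w-v)\,d\mu(y,w),\\
K[\mu](x,v)&=F(x)+\int\widetilde\psi(x-y)(w-v)\,d\mu(y,w).
\end{align*}
The functions $\psi,\widetilde\psi\ge0$ are smooth and bounded, and $F$ is smooth with $|F(x)|\lesssim1+|x|$. With $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$ and independent Brownian motions $\beta$ in $\R$ and $B^i$ in $\R^d$, the particle system is
\begin{equation}\label{sde}
\left\{\begin{aligned}
dX^i_t&=V^i_t\,dt,\\
dV^i_t&=\Big(\sum_ja_{ij}(X_t)(V^j_t-V^i_t)+L^{CS}[\mu^N_t](Z^i_t)\Big)dt\\
&\qquad+K[\mu^N_t](Z^i_t)\circ d\beta_t+\sqrt{2\sigma}\,dB^i_t .
\end{aligned}\right.
\end{equation}
The $Z^i_0$ are independent of each other and of the noises. Their common density $f_0$ satisfies
\begin{equation}\label{data}
\int|z|^2f_0\,dz<\infty,\qquad \Ent(f_0):=\int f_0\log f_0\,dz<\infty .
\end{equation}
We work in one of the following two settings, and define an alignment rate $\kappa$ in each.
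\begin{itemize}
\item The weights are given by \eqref{T}, with $1\le k_N=o(N)$. Then $\kappa\equiv1$.
\item The weights are given by \eqref{M}, with $0\le\phi\in C_c^\infty(\R^d)$, $\phi(0)>0$, $r_N\to0$ and $Nr_N^d\to\alpha\in[0,\infty]$. Then $\kappa\equiv1$ if $\alpha=\infty$, and otherwise
\begin{equation}\label{kappa}
\kappa(\rho)=1-\phi(0)\int_0^\infty\exp\Big(-s\phi(0)-\alpha\rho\int_{\R^d}(1-e^{-s\phi(y)})\,dy\Big)ds .
\end{equation}
\end{itemize}
The limit equation is
\begin{equation}\label{spde}
df+\Big[v\cdot\nabla_xf+\nabla_v\cdot\Big(\big(L^{CS}[f]+\kappa(\rho)(u-v)\big)f\Big)-\sigma\Delta_vf\Big]dt
+\nabla_v\cdot(K[f]f)\circ d\beta_t=0,
\end{equation}
with $u=0$ where $\rho=0$. For $\kappa\equiv1$ and $\sigma=0$, this is the strong local alignment equation of \cite{DR}.

Since the topological weights are discontinuous, we must specify what we mean by a solution of \eqref{sde}. Let $P^N_t$ be the law of $Z_t=(Z^1_t,\dots,Z^N_t)$.

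\begin{define}
A global weak solution of \eqref{sde} is \emph{admissible} if $P^N_t$ has a density and satisfies Liouville's inequality
\begin{equation}\label{liouville}
\Ent(P^N_t)\le N\big(\Ent(f_0)+d(1+\|\psi\|_\infty)t\big),\qquad t\ge0 .
\end{equation}
\end{define}

Admissible solutions always exist. For the metric rule, \eqref{sde} has a unique strong solution and it is admissible (Proposition \ref{exist}).

Let ${\cal P}_1$ be the space of probability measures on $\R^{2d}$ with a first moment, endowed with the Wasserstein distance $W_1$. The It\^o form of \eqref{spde} involves
\begin{align*}
S[\mu](x,v)&=\frac12\int\widetilde\psi(x-y)\big(K[\mu](y,w)-K[\mu](x,v)\big)d\mu(y,w),\\
{\cal L}[\mu]\Psi&=v\cdot\nabla_x\Psi+(L^{CS}[\mu]+S[\mu])\cdot\nabla_v\Psi+\tfrac12K[\mu]\otimes K[\mu]:\nabla_v^2\Psi+\sigma\Delta_v\Psi .
\end{align*}

\begin{define}\label{defsol}
A \emph{martingale solution} of \eqref{spde} on $[0,T]$ consists of a filtered probability space, a Brownian motion $\beta$, and an adapted process $f$ with paths in $C([0,T];{\cal P}_1)$, with the following properties. The measure $f_t$ has a density $\Proba\otimes dt$-a.e., $\E\sup_{t}\langle f_t,|z|^2\rangle<\infty$, and for all $\Psi\in C_c^\infty(\R^{2d})$, almost surely for all $t$,
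\begin{align*}
\langle f_t,\Psi\rangle=\langle f_0,\Psi\rangle&+\int_0^t\big\langle f_s,{\cal L}[f_s]\Psi+\kappa(\rho)(u-v)\cdot\nabla_v\Psi\big\rangle ds\\
&+\int_0^t\langle f_s,K[f_s]\cdot\nabla_v\Psi\rangle\,d\beta_s .
\end{align*}
\end{define}

\begin{theorem}[Derivation of local alignment]\label{thm1}
Assume \eqref{data}, let $T>0$, and consider admissible solutions of \eqref{sde} in either of the two settings above. Then the laws of $(\mu^N,\beta)$ are tight in $C([0,T];{\cal P}_1)\times C([0,T])$, and every limit point is the law of a martingale solution of \eqref{spde} with initial data $f_0$.
\end{theorem}

In particular, the deterministic system in which each agent follows its single nearest neighbour is described by \eqref{SLA} for all times. For the metric rule, the condition $Nr_N^d\to\infty$ is optimal. Indeed, $\kappa<1$ when $\alpha<\infty$. If a limit also solved \eqref{spde} with rate $1$ and the same $\beta$, testing the difference of the two equations against $|v|^2$ would give $\int_0^T\!\int(1-\kappa(\rho))|u-v|^2f=0$, which is impossible for a density.

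The whole sequence converges whenever the limit can be identified. We do this for data such that, for some $c>0$ and some function $\varpi>0$ with $\log\varpi$ Lipschitz,
\begin{equation}\label{gauss}
c\,\varpi(x)e^{-|v|^2/c}\le f_0(x,v)\le c^{-1}\varpi(x)e^{-c|v|^2}.
\end{equation}

\begin{theorem}[Propagation of chaos]\label{thm2}
In the setting of Theorem \ref{thm1}, assume also \eqref{gauss}.
\begin{enumerate}
\item[(i)] Let $\sigma>0$ and $\widetilde\psi=0$, and let $F$ and $DF$ be bounded. For every $T>0$, all martingale solutions of \eqref{spde} are given by the same measurable function $f$ of $\beta$, and
\begin{equation}\label{chaos}
\E\Big[\sup_{t\in[0,T]}W_1(\mu^N_t,f_t)\Big]\longrightarrow0 .
\end{equation}
\item[(ii)] Let $\sigma,\psi,\widetilde\psi,F$ vanish and $\kappa\equiv1$, and let $f_0\in C^1$ with $|\nabla_z\log f_0|\lesssim1+|v|$. Then \eqref{chaos} holds on every interval $[0,T]$ on which \eqref{SLA} has a locally Lipschitz solution $f$ which satisfies \eqref{gauss} and $|\nabla_z\log f_t|\lesssim1+|v|$, with constants uniform in $t$. Such a solution exists for some $T>0$.
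\end{enumerate}
\end{theorem}

Both results rest on a general statement, which does not refer to the form of the forces. Throughout the paper,
\[
\eps=N^{-1/d}
\]
is the typical distance between particles. Let $\overline\R{}^d$ be the one-point compactification of $\R^d$, and let ${\cal N}$ be the space of locally finite point measures on $\R^d\times\overline\R{}^d$, with the vague topology. The microscopic configuration around $x$ is
\[
\omega^N_{t,x}=\sum_{j=1}^N\delta_{((X^j_t-x)/\eps,\;V^j_t)}\in{\cal N}.
\]
For $0\le h\in L^1(\R^d)$, let $\Pi_h$ be the law of the Poisson process with intensity $h(v)\,dy\,dv$.

\begin{theorem}[Local Poisson statistics]\label{thm3}
For each $N$, let $(Z^i_t)_{i\le N}$ be any continuous random paths with $\frac d{dt}X^i=V^i$ such that, for $s,t\in[0,T+1]$,
\begin{equation}\label{H}
\E\langle\mu^N_t,|z|^2\rangle\le C_0,\quad \Ent(P^N_t)\le C_0N,\quad \frac1N\sum_i\E|V^i_t-V^i_s|\le C_0|t-s|^{1/2}.
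\end{equation}
Assume that $\mu^N\to f$ in probability in $C([0,T];{\cal P}_1)$. Then $f_t$ has a density $\Proba\otimes dt$-a.e., and for every probability density $b\in C_c(\R^d)$,
\begin{equation}\label{poisson}
\int b(x)\,\delta_{\omega^N_{t,x}}\,dx\longrightarrow\int b(x)\,\Pi_{f(t,x,\cdot)}\,dx
\end{equation}
in $\Proba\otimes dt$-measure, for the weak topology of probability measures on ${\cal N}$.
\end{theorem}

The mechanism is the following. The entropy bound forces the velocities to be almost independent and uniform at some small resolution. Free flight turns this into independent displacements of the positions, much larger than $\eps$, before the forces have time to act. This produces Poisson statistics. An averaging lemma then shows that their intensity is the macroscopic density $f$.

These two steps play the roles of the one-block and two-blocks estimates of Guo, Papanicolaou and Varadhan \cite{GPV}, with free transport in place of a Dirichlet form. The first is related to the classification of invariant states of the infinite ideal gas \cite{Kal78,ES}, and uses a pigeonhole argument on entropy increments which is familiar from regularity lemmas \cite{Tao}. The second adapts velocity averaging \cite{GLPS}, in the form given in \cite{BoD}, to sums of Dirac masses.

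\begin{remark}
We obtain no rate of convergence. Outside the cases of Theorem \ref{thm2}, we do not claim that the limit is unique. The unnormalized weights of \cite{CHLW} are not covered, because their row sums are unbounded.
\end{remark}

Section \ref{sec2} establishes \eqref{H} for \eqref{sde}. Theorems \ref{thm3}, \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5} respectively. The constants in $\lesssim$ may depend on $T$, on the data and on fixed test functions. They never depend on $N$ or on the parameters $\ell,\delta,L,M,R$ below.

\section{Particle system}\label{sec2}

\subsection{Uniform estimates, tightness}

The following bound is due to \cite{KMT1} for the metric rule and to Stone \cite{Sto} for the topological rule.

\begin{lemma}
For every configuration with distinct positions,
\begin{equation}\label{schur}
\sum_ja_{ij}\le1,\qquad\sum_ia_{ij}\lesssim1 .
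\end{equation}
\end{lemma}

\begin{proof}
Only the second bound needs a proof. For \eqref{M}, let $\phi\ge c>0$ on $B(0,R_1)$ and $\operatorname{supp}\phi\subset B(0,R_2)$. Cover $B(x_j,R_2r_N)$ by boundedly many sets of diameter less than $R_1r_N$. If such a set contains $n$ particles, each of them has a denominator at least $cn$. Together they contribute at most $\|\phi\|_\infty/c$.

For \eqref{T}, cover $\R^d$ by boundedly many cones with vertex $x_j$ and angular diameter less than $\pi/3$. If $x_i$ and $x_l$ lie in the same cone and $0<|x_l-x_j|\le|x_i-x_j|$, then $|x_i-x_l|<|x_i-x_j|$. Hence at most $k_N$ points of each cone have $x_j$ as a neighbour.
\end{proof}

We use the Hilbert norm $\|z\|_N^2=\frac1N\sum_i|z_i|^2$ on $\R^{2dN}$.

\begin{proposition}\label{tight}
Admissible solutions satisfy \eqref{H} and $\E\sup_{t\le T}\|Z_t\|_N^2\lesssim1$. The laws of $\mu^N$ are tight in $C([0,T];{\cal P}_1)$.
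\end{proposition}

\begin{proof}
In It\^o form, the drift of $V^i$ contains the extra term $S[\mu^N_t](Z^i_t)$. By Jensen's inequality and \eqref{schur}, $\sum_i|\sum_ja_{ij}v_j|^2\lesssim\sum_j|v_j|^2$. The coefficients $L^{CS}$, $K$ and $S$, evaluated at $z_i$, are $\lesssim1+|z_i|+\|z\|_N$. For the norm $\|\cdot\|_N$, the drift and the Hilbert-Schmidt norm of the diffusion coefficient are therefore $\lesssim1+\|z\|_N$. After localization, the inequalities of Burkholder-Davis-Gundy and Gronwall give, for $s,t\le T+1$,
\begin{equation}\label{moments}
\begin{aligned}
\E\Big[\sup_{t\le T+1}\|Z_t\|_N^4\,\Big|\,Z_0\Big]&\lesssim1+\|Z_0\|_N^4,\\
\E\big[\|Z_t-Z_s\|_N^4\,\big|\,Z_0\big]&\lesssim(1+\|Z_0\|_N^4)|t-s|^2 .
\end{aligned}
\end{equation}
Since $\E\|Z_0\|_N^2\lesssim1$, the conditional Jensen inequality and \eqref{liouville} give the stated bounds. Kolmogorov's criterion, applied conditionally on $Z_0$, bounds the expectation of the $C^{1/8}$ norm of $t\mapsto Z_t$. Finally, $W_1(\mu^N_t,\mu^N_s)\le\|Z_t-Z_s\|_N$, and sets of measures with bounded second moment are relatively compact in ${\cal P}_1$. Tightness follows from the Arzel\`a-Ascoli theorem.
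\end{proof}

\subsection{Existence of admissible solutions}

\begin{proposition}\label{exist}
For smooth nonnegative weights satisfying \eqref{schur}, in particular for \eqref{M}, the system \eqref{sde} has a unique strong solution, and it is admissible. For \eqref{T}, it has an admissible weak solution.
\end{proposition}

\begin{proof}
For smooth weights, the coefficients are smooth with linear growth, so there is a unique global strong solution. By \cite[Chapter II]{Kun}, for almost every realization of the noises, $Z_0\mapsto Z_t$ is a diffeomorphism from the open set of initial points which have not exploded onto its image. This set has full measure by Fubini's theorem. By Liouville's formula, the Jacobian $J_t$ satisfies
\[
-\log J_t=d\sum_{i\ne j}\int_0^t\Big(a_{ij}(X_s)+\frac{\psi(X^i_s-X^j_s)}N\Big)ds+\frac dN\sum_{i\ne j}\int_0^t\widetilde\psi(X^i_s-X^j_s)\circ d\beta_s .
\]
The last integrand is bounded and has finite variation, so that integral has mean zero. Conditionally on the noises, the law of $Z_t$ has entropy $N\Ent(f_0)-\E[\log J_t\,|\,\beta,B]$. Convexity of the entropy gives \eqref{liouville}.

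For \eqref{T}, fix $N$ and mollify the $a_{ij}$ on $\R^{dN}$. This preserves \eqref{schur}, so the corresponding solutions are tight by \eqref{moments}. The entropy is lower semicontinuous under weak convergence with bounded second moments, so any limit satisfies \eqref{liouville}. In particular, for each $t$, the limit $X_t$ almost surely avoids the closed null set where two mutual distances coincide. Outside this set the weights are locally constant. In a Skorokhod representation the mollified weights therefore converge $\Proba\otimes dt$-a.e.\ along the solutions, and the limit solves the martingale problem associated with \eqref{sde}.
\end{proof}

\section{Local equilibrium}\label{sec3}

In this section we only use the assumptions of Theorem \ref{thm3}.

\subsection{Consequences of the entropy bound}

Let $\gamma$ be the probability density proportional to $e^{-|x|-|v|}$. Both $\gamma$ and its $x$-marginal are bounded by $1$. By \eqref{H}, the relative entropy satisfies $H(P^N_t|\gamma^{\otimes N})\lesssim N$. We shall repeatedly use the entropy inequality
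\begin{equation}\label{DV}
\E_P[G]\le H(P|Q)+\log\E_Q[e^G].
\end{equation}

\begin{lemma}\label{lsc}
For all $t\le T$, $\E\Ent(f_t)\le\liminf_N\frac1N\Ent(P^N_t)$. In particular, $f_t$ has a density almost surely.
\end{lemma}

\begin{proof}
Choose $h_1=0,h_2,\dots$ in $C_c(\R^{2d})$ such that
\[
G_m(\mu)=\max_{l\le m}\big(\langle\mu,h_l\rangle-\log\langle\gamma,e^{h_l}\rangle\big)
\]
increases to $H(\mu|\gamma)$ for every $\mu$. Under $\gamma^{\otimes N}$, the expectation of $e^{NG_m(\mu^N)}$ is at most $m$. Hence $N\E G_m(\mu^N_t)\le H(P^N_t|\gamma^{\otimes N})+\log m$. Divide by $N$, let $N\to\infty$ and then $m\to\infty$. The claim follows because $\E\langle\mu^N_t,\log\gamma\rangle\to\E\langle f_t,\log\gamma\rangle$ by uniform integrability.
\end{proof}

\begin{lemma}\label{crowd}
Let $m\ge1$ and $M\ge30$. Consider a countable partition of $\R^{2d}$ into cells $Q$ with $N\gamma(Q)\le m$. Call a particle \emph{crowded} if its cell contains more than $Mm$ particles. At each time, the number $n_*$ of crowded particles satisfies $\E n_*\lesssim N/\log M$.
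\end{lemma}

\begin{proof}
Let $\theta=\frac12\log M$. For a Poisson process with intensity $N\gamma$, the occupation numbers $n_Q$ are independent Poisson variables with means $\lambda_Q\le m$. Since $n!\ge(n/e)^n$ and $e/\sqrt M\le1/2$,
\[
\E\exp\big(\theta n_Q\mathbf 1_{n_Q>Mm}\big)\le1+\sum_{n>Mm}\Big(\frac{e^{\theta+1}\lambda_Q}{n}\Big)^n\le1+\sum_{n\ge1}\Big(\frac{e\lambda_Q}{\sqrt M\,m}\Big)^n\le1+\lambda_Q .
\]
The product over all cells is at most $e^N$. The process has exactly $N$ points with probability at least $e^{-N}$, and they are then independent with law $\gamma$. Hence $\E_{\gamma^{\otimes N}}[e^{\theta n_*}]\le e^{2N}$, and \eqref{DV} concludes the proof.
\end{proof}

\subsection{Averaging lemma for particles}

Fix a bounded Lipschitz function $\zeta$ on $\R^d$, and set
\[
\rho^N_\zeta(t)=\frac1N\sum_i\zeta(V^i_t)\delta_{X^i_t},\qquad\rho_\zeta(t,x)=\int\zeta(v)f(t,x,v)\,dv .
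\]
Let $G_\ell$ be the centred Gaussian density on $\R^d$ with covariance $\ell^2I$. We write $\|\cdot\|_*$ for the norm of $L^1(\Omega\times[0,T]\times\R^d)$. We first compare two nearby scales.

\begin{lemma}\label{step}
Let $\delta\le30^{-4}$, $\eps/\delta\le\ell\le\delta^4$ and $\ell\le\ell'\le\ell\delta^{-1/2}$. Then
\[
\|(G_\ell-G_{\ell'})*\rho^N_\zeta\|_*\lesssim\frac1{\log(1/\delta)} .
\]
\end{lemma}

\begin{proof}
Set $D=G_\ell-G_{\ell'}$, $\tau=\ell/\delta$, $M=\delta^{-1/4}$ and $R=\delta^{-1/(16d)}$. It suffices to bound the average of $\E\|D*\rho^N_\zeta(s+t)\|_{L^1}$ over $t\in[0,\tau]$, uniformly in $s\le T$. Write $(x_i,v_i)=Z^i_s$. We make two modifications.

First, we replace $Z^i_{s+t}$ by the free flight $(x_i+tv_i,v_i)$. Since $\|D\|_{L^1}\le2$ and $\|\nabla D\|_{L^1}\lesssim1/\ell$, \eqref{H} shows that the expected error is $\lesssim\tau^{3/2}/\ell+\tau^{1/2}\lesssim\delta^{1/2}$.

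Second, we partition $\R^{2d}$ into products of a cube of side $\ell$ in $x$ and a cube of side $\delta$ in $v$, and take $m=N(\ell\delta)^d\ge1$ in Lemma \ref{crowd}. We discard the particles which, at time $s$, are crowded or satisfy $|Z^i_s|>R$. The expected error is $\lesssim1/\log M+R^{-2}$.

Let $I$ be the set of remaining particles, and put
\[
g(t,x)=\frac1N\sum_{i\in I}\zeta(v_i)D(x-x_i-tv_i),\qquad\nu=\frac1N\sum_{i\in I}\zeta(v_i)\delta_{(x_i,v_i)} .
\]
Each cell has $|\nu|$-mass $\lesssim M(\ell\delta)^d$. Hence the function $n=\nu*(G_{\ell/2}\otimes G_{\delta/2})$ satisfies $\|n\|_\infty\lesssim M$, and
\begin{equation}\label{L2}
\int(1+|v|)^d|n|^2\,dx\,dv\lesssim MR^d .
\end{equation}
Let ${\cal F}$ denote the Fourier transform in $(x,v)$, and a hat the Fourier transform in $x$. We have $\hat g(t,\xi)=\hat D(\xi){\cal F}\nu(\xi,t\xi)$. Since $t\delta\le\ell$,
\[
|{\cal F}\nu(\xi,t\xi)|\le e^{\ell^2|\xi|^2/4}|{\cal F}n(\xi,t\xi)|,\qquad
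|\hat D(\xi)|e^{\ell^2|\xi|^2/4}\le\min(1,\ell'^2|\xi|^2)\le(\ell'|\xi|)^{1/2}.
\]
We now use Plancherel's identity on the line $\R\xi$, and the Cauchy-Schwarz inequality on the hyperplanes orthogonal to $\xi$, on which $(1+|v|)^{-d}$ has bounded integral. This gives the trace estimate
\[
|\xi|\int_\R|{\cal F}n(\xi,t\xi)|^2dt\lesssim\int(1+|v|)^d|\hat n(\xi,v)|^2dv .
\]
Integrating in $\xi$ and using \eqref{L2}, we obtain
\[
\frac1\tau\int_0^\tau\|g(t)\|_{L^2}^2dt\lesssim\frac{\ell'}\tau MR^d\le\delta^{1/4}R^d .
\]
The time average of $\|g(t)\|_{L^1(B(0,3R))}$ is thus $\lesssim R^d\delta^{1/8}=\delta^{1/16}$. Outside $B(0,3R)$ the $L^1$ norm is $\lesssim1/R$, because $|x_i+tv_i|\le2R$ and $\ell'\le1$. All these terms are $\lesssim1/\log(1/\delta)$.
\end{proof}

The gain is only logarithmic, but the steps are long enough for the errors to be summable.

\begin{proposition}[Averaging lemma]\label{average}
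For $L$ large enough and $L\eps\le\ell\le h\le1/L$,
\begin{equation}\label{av1}
\|(G_\ell-G_h)*\rho^N_\zeta\|_*\lesssim\frac1{\log L}.
\end{equation}
Consequently, if $\ell_N\to0$ and $\ell_N\ge L\eps$ for large $N$, then
\begin{equation}\label{av2}
\limsup_{N\to\infty}\|G_{\ell_N}*\rho^N_\zeta-\rho_\zeta\|_*\lesssim\frac1{\log L}.
\end{equation}
\end{proposition}

\begin{proof}
Starting from $\ell_0=\ell$ and stopping when $h$ is reached, define
\[
\Lambda_n=\min\Big(\log\frac{\ell_n}\eps,\log\frac1{\ell_n}\Big)\ge\log L,\qquad\ell_{n+1}=\min(h,\ell_ne^{\Lambda_n/8}).
\]
Lemma \ref{step} applies to $(\ell_n,\ell_{n+1})$ with $\delta=e^{-\Lambda_n/4}$, so the left-hand side of \eqref{av1} is $\lesssim\sum_{\ell_n<h}\Lambda_n^{-1}$. The $\Lambda_n$ in this sum with $\ell_n\le\sqrt\eps$ form a geometric sequence of ratio $9/8$. The others form a geometric sequence of ratio $7/8$. The sum is therefore at most $17/\log L$.

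For fixed $h$, the norm $\|G_h*(\rho^N_\zeta-\rho_\zeta)(t)\|_{L^1}$ is bounded, and at most $C_hW_1(\mu^N_t,f_t)$. Also $\|G_h*\rho_\zeta-\rho_\zeta\|_*\to0$ as $h\to0$. We obtain \eqref{av2} by letting $N\to\infty$ and then $h\to0$ in \eqref{av1}.
\end{proof}

\subsection{Poisson statistics}

Let ${\cal G}$ be the class of Lipschitz functions $g(y,v)\ge0$ which vanish for large $|y|$ and do not depend on $v$ for large $|v|$. Fix $g\in{\cal G}$ and a probability density $b\in C_c(\R^d)$. Set
\[
\bar g=1-e^{-g},\qquad\zeta(v)=\int\bar g(y,v)\,dy,\qquad\ell=\sqrt L\,\eps,
\]
where $L$ is a large integer. For $z\in\R^{2dN}$, define $\Gamma(z)=|U(z)-U'(z)|$, where
\begin{align*}
U(z)&=\int b(x)\exp\Big(-\sum_jg\Big(\frac{x_j-x}\eps,v_j\Big)\Big)dx,\\
U'(z)&=\int b(x)\exp\Big(-\frac1N\sum_j\zeta(v_j)G_\ell(x-x_j)\Big)dx .
\end{align*}
The function $e^{-s}$ is $1$-Lipschitz on $\R_+$, and $\eps^d=1/N$. Hence
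\begin{equation}\label{lip}
|\Gamma(z)-\Gamma(z')|\lesssim\frac1N\sum_j\min\Big(1,\frac{|x_j-x_j'|}\eps+|v_j-v_j'|\Big),
\end{equation}
and the same bound holds for $U$ and $U'$. We first show that $\Gamma$ is small when the positions have been scattered independently.

\begin{lemma}\label{scatter}
Let $c_j,w_j\in\R^d$ be arbitrary. Let $Y_j=(c_j+L\eps\,\xi_j,w_j)$, where the $\xi_j$ are independent and uniform on $[-\frac12,\frac12]^d$. Then $\E\Gamma(Y)\lesssim L^{-1/4}+N^{-1/2}$, uniformly in $(c_j,w_j)$.
\end{lemma}

\begin{proof}
The density $\pi$ of $L\eps\,\xi_j$ satisfies $\pi\le NL^{-d}$ and $\|\pi(\cdot+a)-\pi\|_{L^1}\lesssim|a|/(L\eps)$. We compare both $U(Y)$ and $U'(Y)$ with $\int be^{-P}dx$, where
\[
P(x)=\frac1N\sum_j\zeta(w_j)\pi(x-c_j).
\]
By independence, $\E U(Y)=\int b\prod_j(1-p_j)\,dx$, with
\[
p_j(x)=\frac1N\int\pi(x+\eps y-c_j)\,\bar g(y,w_j)\,dy\lesssim L^{-d}.
\]
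We have $\|\sum_jp_j-P\|_{L^1}\lesssim1/L$. The inequality $\log(1-p)\ge-p-p^2$, valid for $p\le1/2$, gives $0\le e^{-\sum p_j}-\prod(1-p_j)\le\max p_j$. By \eqref{lip} and the Efron-Stein inequality, $\operatorname{Var}U(Y)\lesssim1/N$. Therefore
\[
\E\Big|U(Y)-\int be^{-P}dx\Big|\lesssim L^{-1}+N^{-1/2}.
\]
The normalized sum in the definition of $U'(Y)$ has mean $G_\ell*P$, and $\|G_\ell*P-P\|_{L^1}\lesssim L^{-1/2}$. Its variance, integrated in $x$, is $\lesssim\|G_\ell\|_{L^2}^2/N\lesssim L^{-d/2}$. Hence $\E|U'(Y)-\int be^{-P}dx|\lesssim L^{-1/4}$.
\end{proof}

The next estimate shows that free flight performs this scattering.

\begin{proposition}\label{oneblock}
We have $\displaystyle\limsup_{N\to\infty}\int_0^T\E\Gamma(Z_t)\,dt\lesssim L^{-1/4}$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a velocity scale.} For $n\ge0$, consider the nested grids of cubes of side $\delta_n=L^{-2n}$ in velocity space. Let $[v]_n$ be the centre of the cube containing $v$. Let ${\cal B}_n$ be the $\sigma$-field on $\R^{2dN}$ generated by all the $x_j$ and all the $[v_j]_n$.

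Let $\widetilde\gamma$ be obtained by averaging $\gamma$ in $v$ over the cubes of side $1$. Since $\gamma\le e^{\sqrt d}\widetilde\gamma$, we have $H(P^N_s|\widetilde\gamma^{\otimes N})\lesssim N$. Under $\widetilde\gamma^{\otimes N}$ and given ${\cal B}_n$, the $[v_j]_{n+1}$ are independent, and uniform among the centres of the subcubes of their cubes. Call this conditional law $Q_n$.

Let $I_n(s)$ be the expected relative entropy, with respect to $Q_n$, of the conditional law of $([V^j_s]_{n+1})_j$ given ${\cal B}_n$. By the chain rule, $\sum_nI_n(s)\le H(P^N_s|\widetilde\gamma^{\otimes N})$. Hence there is $n\in\{1,\dots,L\}$, depending on $N$, such that
\begin{equation}\label{pigeon}
\int_0^TI_n(s)\,ds\lesssim\frac NL .
\end{equation}

\emph{Step 2: free flight.} Set $\tau=L\eps/\delta_n$. Then
\[
\tau\delta_n=L\eps,\qquad\tau\delta_{n+1}=\eps/L,\qquad\tau\le L^{2L+1}\eps .
\]
Let $Y^j_s=(X^j_s+\tau[V^j_s]_{n+1},[V^j_s]_n)$. By \eqref{lip} and \eqref{H}, for large $N$,
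\begin{equation}\label{flight}
\E|\Gamma(Z_{s+\tau})-\Gamma(Y_s)|\lesssim\frac{\tau^{3/2}}\eps+\tau^{1/2}+\frac1L .
\end{equation}
For fixed $L$, the first two terms tend to zero as $N\to\infty$.

\emph{Step 3: change of measure.} We condition on ${\cal B}_n$. Under $Q_n$, the $Y^j_s$ are independent. Adding to each position an independent uniform variable on the centred cube of side $\eps/L$ gives exactly the configuration of Lemma \ref{scatter}, with $c_j=X^j_s+\tau[V^j_s]_n$ and $w_j=[V^j_s]_n$. By \eqref{lip}, it follows that
\[
\E_{Q_n}\Gamma(Y_s)\lesssim L^{-1/4}+N^{-1/2}.
\]
Moreover, changing one particle changes $\Gamma$ by $O(1/N)$. The bounded differences inequality \cite{McD} thus gives, for all $\lambda>0$,
\[
\log\E_{Q_n}e^{\lambda\Gamma(Y_s)}\le\lambda\,\E_{Q_n}\Gamma(Y_s)+C\lambda^2/N .
\]
We apply \eqref{DV} conditionally on ${\cal B}_n$ and take expectations:
\[
\E\Gamma(Y_s)\lesssim L^{-1/4}+N^{-1/2}+\frac{I_n(s)}\lambda+\frac\lambda N .
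\]
Choose $\lambda=N/\sqrt L$, integrate in $s$, and use \eqref{pigeon} and \eqref{flight}. Since $\Gamma\le1$, the remaining times $t\le\tau$ contribute at most $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The existence of a density was shown in Lemma \ref{lsc}. The exponent in $U'(Z_t)$ is $-G_\ell*\rho^N_\zeta(t)$. By Proposition \ref{oneblock} and \eqref{av2},
\[
\limsup_{N\to\infty}\E\int_0^T\Big|\int b(x)\Big(e^{-\langle\omega^N_{t,x},g\rangle}-e^{-\rho_\zeta(t,x)}\Big)dx\Big|\,dt\lesssim L^{-1/4}+\frac1{\log L}.
\]
The left-hand side does not depend on $L$, so it vanishes. Now $e^{-\rho_\zeta(t,x)}$ is the Laplace functional of $\Pi_{f(t,x,\cdot)}$ at $g$. The Laplace functionals of the two sides of \eqref{poisson} therefore converge in $L^1(\Proba\otimes dt)$ at each $g\in{\cal G}$.

Choose a countable subfamily of ${\cal G}$ which approximates every nonnegative $g\in C_c(\R^d\times\overline\R{}^d)$ uniformly from above and from below, with supports in a compact set depending only on $g$. From any subsequence we may extract one along which, $\Proba\otimes dt$-a.e., the Laplace functionals converge on this family. By monotonicity they then converge at every such $g$. This implies weak convergence on ${\cal N}$ \cite[Chapter 16]{Kal}.
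\end{proof}

\section{Weak convergence of the empirical measure}\label{sec4}

We return to admissible solutions of \eqref{sde}. Tightness is given by Proposition \ref{tight}. Consider a subsequence along which $(\mu^N,\beta)$ converges in law. By the extended Skorokhod coupling \cite[Chapter 6]{Kal}, we may realize the particle systems, with their common noises $\beta^N$, on one probability space, so that $(\mu^N,\beta^N)\to(f,\beta)$ almost surely. All the results of Section \ref{sec3} then apply. In the topological case we may also assume that $k_N$ is constant or tends to infinity.

\subsection{Convergence of the alignment term}

\begin{proposition}\label{align}
Let $b\in C_c(\R^d)$, and let $\theta,\zeta$ be Lipschitz functions on $\R^d$ which are constant outside a compact set. Then, in $L^1(\Proba\otimes dt)$,
\begin{equation}\label{al}
\frac1N\sum_{i,j}b(X^i_t)\theta(V^i_t)\,a_{ij}(X_t)\,\zeta(V^j_t)\longrightarrow\int b\,\kappa(\rho)\frac{\rho_\theta\rho_\zeta}\rho\,dx,
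\end{equation}
where the integrand is zero when $\rho=0$.
\end{proposition}

\begin{proof}
By linearity we may assume that $\theta,\zeta\ge0$ and that $b$ is a probability density. Let $\chi$ be a smooth probability density supported in $B(0,1)$. For a scale $r\to0$ to be chosen, set
\[
\Phi^N(t,x)=\frac1{Nr^d}\sum_{i,j}\chi\Big(\frac{X^i_t-x}r\Big)\theta(V^i_t)\,a_{ij}(X_t)\,\zeta(V^j_t).
\]
Since $b$ is uniformly continuous and $\sum_ja_{ij}\le1$, the left-hand side of \eqref{al} equals $\int b\,\Phi^Ndx+o(1)$, uniformly.

\medskip
\emph{Case 1: $k_N=k$ is constant, or $\alpha<\infty$.} Take $r=\eps$. Then $\Phi^N(t,x)=\Phi_N(\omega^N_{t,x})$, where, for $\omega=\sum_i\delta_{(y_i,v_i)}$,
\[
\Phi_N(\omega)=\sum_{i,j}\chi(y_i)\theta(v_i)\,a_{ij}(y)\,\zeta(v_j).
\]
Here the weights are computed from the points $y_i$, with $k$ neighbours or with range $r_N/\eps\to\alpha^{1/d}$. Define $\Phi$ in the same way, with $k$ neighbours or with range $\alpha^{1/d}$. If $\alpha=0$, set $\Phi=0$.

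Under $\Pi_h$, the configuration $\omega$ is almost surely either empty, or infinite with distinct positions and distinct mutual distances. Vague convergence $\omega_N\to\omega$ means that the points in bounded regions can be matched so that they converge. For such $\omega$, it therefore implies $\Phi_N(\omega_N)\to\Phi(\omega)$. Theorem \ref{thm3} and the extended continuous mapping theorem \cite[Chapter 4]{Kal} give, for each $A>0$,
\begin{equation}\label{trunc}
\int b\,(\Phi^N\wedge A)\,dx\longrightarrow\int b\,\Pi_{f(t,x,\cdot)}[\Phi\wedge A]\,dx\quad\text{in }L^1(\Proba\otimes dt).
\end{equation}

To remove the truncation, note that $\Phi^N(t,x)\lesssim n(t,x)$, the number of particles in $B(x,\eps)$. Apply Lemma \ref{crowd}, with $m=1$, to the cells $Q\times\R^d$, where $Q$ ranges over a grid of cubes of side $\eps$. The ball meets at most $3^d$ cubes. If $n>3^dM$, one of them contains at least $3^{-d}n$ particles, all of which are crowded. Hence
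\[
\E\int n\,\mathbf 1_{n>3^dM}\,dx\lesssim\eps^d\,\E n_*\lesssim\frac1{\log M}.
\]
We may thus let $A\to\infty$ in \eqref{trunc}.

It remains to compute $\Pi_{f(t,x,\cdot)}[\Phi]$ when $\rho>0$. The positions form a Poisson process of intensity $\rho$, and the velocities are independent marks with law $f/\rho$. By Mecke's formula \cite[Chapter 4]{LP},
\[
\Pi_{f(t,x,\cdot)}[\Phi]=\rho_\theta\,\frac{\rho_\zeta}\rho\;\E\Big[\sum_ja_{0j}\Big],
\]
where $0$ labels an additional point placed at the origin. The last sum equals $1$ for the topological rule. For the metric rule it equals $1-\phi(0)/(\phi(0)+\Sigma)$, where $\Sigma$ is the sum of $\phi$ over a Poisson process of intensity $\alpha\rho$. We obtain \eqref{kappa} from the identities
\[
\frac1{\phi(0)+\Sigma}=\int_0^\infty e^{-s(\phi(0)+\Sigma)}ds,\qquad\E e^{-s\Sigma}=\exp\Big(-\alpha\rho\int(1-e^{-s\phi})\,dy\Big).
\]

\medskip
\emph{Case 2: $k_N\to\infty$, or $\alpha=\infty$.} Take $r=(k_N/N)^{1/d}$ or $r=r_N$ respectively, so that $r/\eps\to\infty$. Write $y_j=(X^j_t-x)/r$, and consider the measures on $\R^d$
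\[
\nu^{N,\zeta}_{t,x}=\frac1{Nr^d}\sum_j\zeta(V^j_t)\delta_{y_j}.
\]
For $g\in C^1_c(\R^d)$ we have $\langle\nu^{N,\zeta}_{t,x},g\rangle=g_r*\rho^N_\zeta(t,x)$, where $g_r=r^{-d}g(-\cdot/r)$. Let $\ell_N=\sqrt{\eps r}$. Then $\|g_r-g_r*G_{\ell_N}\|_{L^1}\to0$, and $\|G_{\ell_N}*\rho^N_\zeta-\rho_\zeta\|_*\to0$ by \eqref{av2}. Therefore
\begin{equation}\label{flat}
\Big\|\langle\nu^{N,\zeta},g\rangle-\rho_\zeta\int g\,dy\Big\|_*\longrightarrow0 .
\end{equation}
The same holds with $1$ or $\theta$ in place of $\zeta$. From any subsequence we may thus extract one along which, $\Proba\otimes dt\otimes dx$-a.e., the three measures converge vaguely to $\rho_\zeta\,dy$, $\rho\,dy$ and $\rho_\theta\,dy$. Fix such a point.

If $\rho=0$, then $\Phi^N\lesssim\langle\nu^{N,1},\chi\rangle\to0$. If $\rho>0$, we claim that
\[
\sum_ja_{ij}\zeta(V^j_t)\to\rho_\zeta/\rho\quad\text{uniformly over the $i$ with }|y_i|\le1 .
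\]
For the metric rule, this sum equals
\[
\frac{\langle\nu^{N,\zeta},\phi(y_i-\cdot)\rangle+O(1/(Nr^d))}{\langle\nu^{N,1},\phi(y_i-\cdot)\rangle},
\]
and vague convergence is uniform on these translates of $\phi$. For the topological rule, the sum equals $\nu^{N,\zeta}(B_i)+O(1/k_N)$, where $B_i$ is a closed ball centred at $y_i$ with $\nu^{N,1}(B_i)=1+1/k_N$. Since $\rho>0$, the radii of these balls are bounded. Vague convergence to an absolutely continuous measure is uniform over the balls in a bounded set. Hence $\rho|B_i|\to1$ uniformly, and the claim follows.

In both cases $\Phi^N\to\rho_\theta\rho_\zeta/\rho$ almost everywhere. The majorant $\langle\nu^{N,1},\chi\rangle$ converges for $\|\cdot\|_*$ by \eqref{flat}, so $\Phi^N$ does too.
\end{proof}

\subsection{Convergence of the equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $A^i=\sum_ja_{ij}(V^j-V^i)$. We first show that, for $\Theta\in C_c(\R^{2d})$,
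\begin{equation}\label{force}
\frac1N\sum_i\Theta(Z^i_t)A^i_t\longrightarrow\big\langle f_t,\Theta\,\kappa(\rho)(u-v)\big\rangle\quad\text{in }L^1(\Proba\otimes dt).
\end{equation}
By \eqref{schur}, both sides have norm $\lesssim\|\Theta\|_\infty$. We may therefore assume that $\Theta=b(x)\theta(v)$ with $b,\theta\in C_c^\infty$. For the part containing $V^i$, apply Proposition \ref{align} to the pair $(v\theta,1)$. For the part containing $V^j$, apply it to $(\theta,\zeta_R)$, where $\zeta_R\in C_c^\infty$ satisfies $|\zeta_R(v)|\le|v|$, and $\zeta_R(v)=v$ for $|v|\le R$. By the second bound in \eqref{schur}, the truncation error is
\[
\lesssim\frac1N\sum_{i,j}a_{ij}|V^j_t|\mathbf 1_{|V^j_t|>R}\lesssim\frac{\langle\mu^N_t,|v|^2\rangle}R .
\]
In the limit it is $\lesssim\langle f_t,|v|^2\rangle/R$, and $\E\sup_t\langle f_t,|z|^2\rangle<\infty$ by Fatou's lemma. This proves \eqref{force}.

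For $\Psi\in C_c^\infty(\R^{2d})$, It\^o's formula gives
\begin{align*}
\langle\mu^N_t,\Psi\rangle=\langle\mu^N_0,\Psi\rangle&+\int_0^t\Big(\langle\mu^N_s,{\cal L}[\mu^N_s]\Psi\rangle+\frac1N\sum_i\nabla_v\Psi(Z^i_s)\cdot A^i_s\Big)ds\\
&+\int_0^t\langle\mu^N_s,K[\mu^N_s]\cdot\nabla_v\Psi\rangle\,d\beta^N_s+M^N_t,
\end{align*}
where $M^N$ collects the individual noises and $\E|M^N_t|^2\lesssim1/N$. The initial term converges by the law of large numbers, and the alignment term by \eqref{force}.

The maps $\mu\mapsto\langle\mu,{\cal L}[\mu]\Psi\rangle$ and $\mu\mapsto\langle\mu,K[\mu]\cdot\nabla_v\Psi\rangle$ are continuous on ${\cal P}_1$. Indeed, they are integrals against $\mu^{\otimes3}$ of continuous functions with at most linear growth in each variable. The corresponding integrands thus converge uniformly in $s$, almost surely. Independence of the increments of $\beta^N$ from the past of $(\mu^N,\beta^N)$ passes to the limit, so $\beta$ is a Brownian motion for the filtration generated by $(f,\beta)$. The stochastic integrals then converge in probability by \cite[Theorem 2.2]{KP}. We obtain the identity of Definition \ref{defsol} for each $t$, and for all $t$ by continuity.
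\end{proof}

\section{Propagation of chaos}\label{sec5}

We use the weighted Pinsker inequality of Bolley and Villani \cite{BV}: for probability measures $\mu,\nu$ and a measurable function $\varphi\ge0$,
\[
\Big(\int\varphi\,d|\mu-\nu|\Big)^2\le2\Big(1+\log\int e^{\varphi^2}d\nu\Big)H(\mu|\nu).
\]
Let $f$ be a probability density satisfying \eqref{gauss}, and let $g$ be a probability density with finite second moment. Let $h(x)$ be the relative entropy of $g(x,\cdot)/\rho_g(x)$ with respect to $f(x,\cdot)/\rho_f(x)$, so that
\[
H(g|f)=H(\rho_g|\rho_f)+\int\rho_gh\,dx .
\]
The densities $f(x,\cdot)/\rho_f(x)$ have a Gaussian moment which is bounded uniformly in $x$. The weighted Pinsker inequality and \eqref{DV} give
\begin{equation}\label{pinsker}
\Big(\int(1+|v|)\Big|\frac g{\rho_g}-\frac f{\rho_f}\Big|dv\Big)^2\lesssim h(x),\qquad\int|v|^2\frac g{\rho_g}\,dv\lesssim1+h(x).
\end{equation}
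In the same way,
\begin{equation}\label{pinsker2}
\Big(\int(1+|v|)|g-f|\,dz\Big)^2\lesssim H(g|f),\qquad\int|v|^2g\,dz\lesssim1+H(g|f).
\end{equation}
Note also that $\varpi$ is integrable, by the lower bound in \eqref{gauss}.

\subsection{Systems with individual noise}

We prove Theorem \ref{thm2}(i). The drift in \eqref{spde} is $\bb[f]=p[f](x)-q[f](x)v$, where
\[
p[f]=\kappa(\rho)u+\psi*(\rho u),\qquad0\le q[f]=\kappa(\rho)+\psi*\rho\le q_*:=1+\|\psi\|_\infty .
\]

\begin{lemma}\label{stab}
For $f$ and $g$ as above, $\int|\bb[g]-\bb[f]|^2g\,dz\lesssim H(g|f)$.
\end{lemma}

\begin{proof}
We have $0\le\kappa\le1$ and, by \eqref{kappa}, $|\rho\kappa'(\rho)|\le1$. Hence
\[
\rho_g|\kappa(\rho_g)-\kappa(\rho_f)|^2\le\rho_g\min\big(1,\log^2(\rho_g/\rho_f)\big)\lesssim(\sqrt{\rho_g}-\sqrt{\rho_f})^2 .
\]
The integral of the last expression is at most $H(\rho_g|\rho_f)$. The local part of $\bb[g]-\bb[f]$ is bounded by $|u_g-u_f|+|\kappa(\rho_g)-\kappa(\rho_f)|\,|u_f-v|$, and $u_f$ is bounded. By \eqref{pinsker}, this part contributes $\lesssim H(g|f)$.

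Write $H=H(g|f)$. By \eqref{pinsker2}, the square of the part containing $\psi$ is $\lesssim H+\min(1,H)|v|^2$. Its integral against $g$ is $\lesssim H+\min(1,H)(1+H)\lesssim H$.
\end{proof}

We now fix a continuous path $\beta$ with $\beta_0=0$, on which the constants may depend. The shear $\widetilde v=v-\beta_tF(x)$ removes the common noise. For a drift $\bb_t(x,v)$, consider the equation
\begin{equation}\label{shear}
\left\{\begin{aligned}
dX_t&=V_t\,dt,\qquad V_t=\widetilde V_t+\beta_tF(X_t),\\
d\widetilde V_t&=\big(\bb_t(X_t,V_t)-\beta_tDF(X_t)V_t\big)dt+\sqrt{2\sigma}\,dB_t,
\end{aligned}\right.
\end{equation}
with initial law $f_0$. For $\bb=0$ it has a unique strong solution, and $|V_t|\lesssim1+|V_0|+\sup_{s\le t}|B_s|$. By Girsanov's theorem, weak existence and uniqueness follow for $\bb=p-qv$, where $p(t,x)$ and $q(t,x)$ are bounded and measurable. Let $f^{p,q}_t$ be the law of $(X_t,V_t)$ in this case.

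If $g_t$ is the law of $(X_t,V_t)$ for a weak solution with any other drift $\bb'$, then
\begin{equation}\label{girsanov}
H(g_t|f^{p,q}_t)\le\frac1{4\sigma}\int_0^t\big\langle g_s,|\bb'_s-(p_s-q_sv)|^2\big\rangle\,ds .
\end{equation}
This is the usual entropy bound for diffusions, see for instance \cite[Section 4]{Lac}. It follows by stopping when the time integral of the squared difference of the drifts reaches $n$, applying Girsanov's theorem and weak uniqueness, and letting $n\to\infty$.

\begin{proposition}\label{fixed}
There is a bounded pair $(p,q)$ such that $f=f^{p,q}$ satisfies \eqref{gauss} uniformly on $[0,T]$, and $(p_t,q_t)=(p[f_t],q[f_t])$ for almost every $t$.
\end{proposition}

\begin{proof}
Let $p$ be bounded, $0\le q\le q_*$, and $A=A(t)=\int_0^t\|p_s\|_\infty ds$. We claim that
\begin{equation}\label{twosided}
C^{-1}\varpi(x)e^{-C(|v|^2+A^2)}\le f^{p,q}_t(x,v)\le C\varpi(x)e^{CA^2-|v|^2/C},
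\end{equation}
with $C$ independent of $p$ and $q$.

Assume first that $p$ and $q$ are smooth in $x$ with bounded derivatives. For fixed $B$, \eqref{shear} defines a flow of diffeomorphisms. The two contributions of $F$ to the divergence cancel, so the Jacobian is $J_t=\exp(-d\int_0^tq_s(X_s)ds)\in[e^{-dq_*T},1]$. Therefore $f^{p,q}_t(x,v)$ is comparable to $\E f_0(x_0,v_0)$, where $(x_0,v_0)$ is the random preimage of $(x,v)$. Set $D=1+A+\sup_{s\le T}|B_s|$. Gronwall's lemma, used forwards and backwards, gives
\[
|v_0|\lesssim|v|+D,\qquad|v|+|x-x_0|\lesssim|v_0|+D .
\]
Since $\log\varpi$ is Lipschitz, the lower bound in \eqref{twosided} follows by restricting the expectation to the event $\sup_s|B_s|\le1$. For the upper bound, take $0<\lambda\le c/2$ and write
\[
f_0(x_0,v_0)\lesssim\varpi(x)e^{CD-\lambda|v_0|^2}\le\varpi(x)e^{CD+\lambda D^2-\lambda|v|^2/C}.
\]
For $\lambda$ small enough, $\E e^{CD+\lambda D^2}\lesssim e^{CA^2}$. This proves \eqref{twosided} for smooth coefficients. In general we mollify $p$ and $q$ in $x$, which does not increase $A$. By \eqref{girsanov} and the upper bound, the corresponding densities converge to $f^{p,q}_t$ in total variation, so \eqref{twosided} persists.

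For $f=f^{p,q}_t$, Jensen's inequality and \eqref{twosided} give
\[
e^{|u_f|^2/(2C)}\le\int e^{|v|^2/(2C)}\frac f{\rho_f}\,dv\lesssim e^{2CA^2}.
\]
Hence $\|p[f^{p,q}_t]\|_\infty\le C_1(1+A(t))$, with $C_1$ independent of $p$ and $q$. The map ${\cal T}:(p,q)\mapsto(p[f^{p,q}],q[f^{p,q}])$ therefore preserves the set
\[
{\cal K}=\{(p,q):\ |p(t,x)|\le C_1e^{C_1t},\ 0\le q\le q_*\},
\]
which is closed in $L^2([0,T];L^2(\varpi\,dx))$. On ${\cal K}$, the bounds \eqref{twosided} are uniform. For any functions $\bar p(x),\bar q(x)$, they make $\int|\bar p-\bar qv|^2f^{p,q}_t\,dz$ comparable to $\|(\bar p,\bar q)\|^2_{L^2(\varpi)}$. Lemma \ref{stab} and \eqref{girsanov} then yield
\[
\|{\cal T}(p',q')_t-{\cal T}(p,q)_t\|^2_{L^2(\varpi)}\lesssim H(f^{p',q'}_t|f^{p,q}_t)\lesssim\int_0^t\|(p',q')_s-(p,q)_s\|^2_{L^2(\varpi)}ds .
\]
Some iterate of ${\cal T}$ is thus a contraction of ${\cal K}$, which gives the fixed point.
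\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Write $f[\beta]$ for the family of densities given by Proposition \ref{fixed}, and let $(g,\beta)$ be any martingale solution. For $\Psi\in C_c^\infty(\R^{2d})$, apply It\^o's formula to $\langle g_t,\Psi(x,v-\beta_tF(x))\rangle$. For test functions of the form $\Psi_1(z)\Psi_2(\beta_t)$ this is the product rule, and the general case follows by localization and density. The two stochastic integrals cancel. So do the three terms in $F\otimes F:\nabla_v^2\Psi$, whose coefficients are $\frac12$, $\frac12$ and $-1$.

Almost surely, the image of $g_t$ under the shear therefore solves the Fokker-Planck equation associated with \eqref{shear}, with $\bb_t=\bb[g_t]$. Its drift is square integrable against $g_t\,dt$, since $\rho_g|u_g|^2\le\int|v|^2g\,dv$. The superposition principle \cite[Theorem 2.5]{Tre} states that a weakly continuous probability solution of a Fokker-Planck equation with integrable coefficients is the family of marginals of a solution of the martingale problem. We may thus use \eqref{girsanov}, whose right-hand side is finite. With Lemma \ref{stab}, it gives
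\[
H(g_t|f[\beta]_t)\lesssim\int_0^tH(g_s|f[\beta]_s)\,ds .
\]
Hence $g=f[\beta]$ almost surely.

A martingale solution exists by Theorem \ref{thm1}. Its conditional law given $\beta$ is a Dirac mass, so $\beta\mapsto f[\beta]$ agrees almost everywhere with a Borel map. By Theorem \ref{thm1} again, the whole sequence $(\mu^N,\beta)$ converges in law to $(f[\beta],\beta)$. Since the law of $\beta$ is fixed, Lusin's theorem shows that $(\mu^N,f[\beta])$ converges in law to $(f[\beta],f[\beta])$. Thus $\sup_tW_1(\mu^N_t,f[\beta]_t)\to0$ in probability. This sequence is bounded in $L^2$, which proves \eqref{chaos}.
\end{proof}

\subsection{Deterministic systems}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We first construct a regular solution. Let $u(t,x)$ satisfy $\|u_t\|_{W^{1,\infty}}\le A$, and let $T=1/(1+A)$. The flow $\Xi_t$ of the field $(v,u-v)$ is bi-Lipschitz on $[0,T]$. For $(x_0,v_0)=\Xi_t^{-1}(x,v)$, the quantities $1+|v_0|$ and $1+|v|$ are comparable, and $|x-x_0|\lesssim1+|v|$. None of these constants depends on $A$. Hence $f^u_t=e^{td}f_0\circ\Xi_t^{-1}$ satisfies \eqref{gauss} and $|\nabla_z\log f^u_t|\lesssim1+|v|$, with constants independent of $A$. Its mean velocity $\bar u$ satisfies
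\[
\nabla_x\bar u=\int(v-\bar u)\otimes\nabla_x\log f^u\;\frac{f^u}{\rho_{f^u}}\,dv,
\]
so $\|\bar u_t\|_{W^{1,\infty}}\le A_0$, with $A_0$ independent of $A$. We take $A=A_0$. For two such fields $u$ and $u'$, comparing the flows gives
\[
|\log f^u_t-\log f^{u'}_t|\lesssim(1+|v|)\int_0^t\|u_s-u'_s\|_\infty ds .
\]
It follows that $\|\bar u_t-\bar u'_t\|_\infty\lesssim\int_0^t\|u_s-u'_s\|_\infty ds$. The map $u\mapsto\bar u$ thus has a fixed point, which gives the required solution.

Now let $f$ be a regular solution on some interval $[0,T]$, and let $g$ be a possibly random limit given by Theorem \ref{thm1}. By Lemma \ref{lsc} and \eqref{liouville},
\begin{equation}\label{entg}
\E\Ent(g_t)\le\Ent(f_0)+td .
\end{equation}
Almost everywhere, $(\partial_t+v\cdot\nabla_x+(u_f-v)\cdot\nabla_v)\log f=d$. Moreover,
\[
|\log f|\lesssim1+|x|+|v|^2,\qquad|\nabla_z\log f|\lesssim1+|v|,\qquad|\partial_t\log f|\lesssim1+|v|^2 .
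\]
Since $g$ has a density and a bounded second moment, we may use $\log f$ as a test function, after mollification and truncation. This gives
\[
\langle g_t,\log f_t\rangle=\Ent(f_0)+td+\int_0^t\!\!\int g\,(u_g-u_f)\cdot\nabla_v\log f\,dz\,ds .
\]
We subtract the expectation of this identity from \eqref{entg}. This shows first that $\E H(g_t|f_t)$ is bounded on $[0,T]$. Since $\int f\,\nabla_v\log f\,dv=0$, it also gives
\[
\E H(g_t|f_t)\le\E\int_0^t\!\!\int\rho_g\,|u_g-u_f|\,\Big|\int\nabla_v\log f\,\Big(\frac g{\rho_g}-\frac f{\rho_f}\Big)dv\Big|\,dx\,ds .
\]
By \eqref{pinsker}, the right-hand side is $\lesssim\int_0^t\E H(g_s|f_s)\,ds$. Gronwall's lemma yields $g=f$ almost surely. The whole sequence $\mu^N$ thus converges to $f$ in probability, and \eqref{chaos} follows from the second moment bound.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bal} M.~Ballerini et al. Interaction ruling animal collective behavior depends on topological rather than metric distance: evidence from a field study. \emph{Proc. Natl. Acad. Sci. USA} 105, 2008.

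\bibitem{BPR} D.~Benedetto, T.~Paul and S.~Rossi. Propagation of chaos and hydrodynamic description for topological models. arXiv:2308.00998.

\bibitem{BD} A.~Blanchet and P.~Degond. Kinetic models for topological nearest-neighbor interactions. \emph{J. Stat. Phys.} 169, 2017.

\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 14, 2005.

\bibitem{BJT} M.~Bossy, J.-F.~Jabir and D.~Talay. On conditional McKean Lagrangian stochastic models. \emph{Probab. Theory Related Fields} 151, 2011.

\bibitem{BoD} F.~Bouchut and L.~Desvillettes. Averaging lemmas without time Fourier transform and application to discretized kinetic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129, 1999.

\bibitem{BF} \'E.~Bouin and A.~Frouvelle. Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles. arXiv:2604.05927.

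\bibitem{CHLW} R.~Cheng, S.-Y.~Ha, J.~Lee and Z.~Wang. On the kinetic equation arising from the large-scale limit of the Cucker-Smale model. arXiv:2602.14685.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control} 52, 2007.

\bibitem{DR} A.~Debussche and A.~Rosello. Existence of martingale solutions for stochastic flocking models with local alignment. arXiv:2007.01512.

\bibitem{DP} P.~Degond and M.~Pulvirenti. Propagation of chaos for topological interactions. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{ES} G.~Eyink and H.~Spohn. Space-time invariant states of the ideal gas with finite number, energy, and entropy density. In \emph{On Dobrushin's Way}, Amer. Math. Soc., 2000.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76, 1988.

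\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

\bibitem{Has} J.~Haskovec. Flocking dynamics and mean-field limit in the Cucker-Smale-type model with topological interactions. \emph{Phys. D} 261, 2013.

\bibitem{Kal78} O.~Kallenberg. On the asymptotic behavior of line processes and systems of non-interacting particles. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{KMT1} T.~Karper, A.~Mellet and K.~Trivisa. Existence of weak solutions to kinetic flocking models. \emph{SIAM J. Math. Anal.} 45, 2013.

\bibitem{KMT2} T.~Karper, A.~Mellet and K.~Trivisa. On strong local alignment in the kinetic Cucker-Smale model. arXiv:1202.4344.

\bibitem{Kun} H.~Kunita. Stochastic differential equations and stochastic flows of diffeomorphisms. In \emph{Lecture Notes in Math.} 1097, Springer, 1984.

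\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19, 1991.

\bibitem{Lac} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4, 2023.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

\bibitem{MT} S.~Motsch and E.~Tadmor. A new model for self-organized dynamics and its flocking behavior. \emph{J. Stat. Phys.} 144, 2011.

\bibitem{Oel} K.~Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem{Sto} C.~J.~Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5, 1977.

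\bibitem{Tao} T.~Tao. Szemer\'edi's regularity lemma revisited. \emph{Contrib. Discrete Math.} 1, 2006.

\bibitem{Tre} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{WZH} J.~Wang, M.~Zhuang and H.~Huang. The rigorous derivation of Vlasov equations with local alignments from moderately interacting particle systems. arXiv:2407.04387.

\end{thebibliography}

\end{document}
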